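\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,scale=0.76]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\al}{{\bm\alpha}}
\newcommand{\0}{{\bm 0}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\W}{W_{\Lambda}}
\newcommand{\Wast}{{W_{\Lambda^\ast}}}
\newcommand{\cell}{{\Omega_H^\Lambda}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The Floquet-Bloch Transform on Weighted Sobolev Spaces:\\ A Short Proof of its Mapping Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
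\maketitle

\begin{abstract}
We give a short proof of Lechleiter's theorem that the Floquet-Bloch transform maps weighted Sobolev spaces on a periodic strip isomorphically onto Sobolev spaces of quasiperiodic families.
A single argument covers all real smoothness and weight indices, with or without boundary conditions.
It relies on Parseval's identity and on the boundedness of smooth multipliers in unweighted Sobolev spaces.
The versions for the plane and for periodic surfaces follow, as does the reduction of scattering from locally perturbed periodic surfaces to a bounded domain.
\end{abstract}

\section{Introduction}
We study the Floquet-Bloch transform $\J$ on a strip $\Omega_H$ above a biperiodic Lipschitz surface.
This transform turns wave scattering in the strip into a problem on one cell $\cell$, with an additional variable $\al$ in the Brillouin zone $\Wast$.
The reduction rests on the main theorem of Lechleiter's paper~\cite[Theorem~8]{Lech}, which states that
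\[
  \J:\ \HH^s_r(\Omega_H)\to \HH^r_\0\big(\Wast;\HH^s_\al(\cell)\big)
\]
is an isomorphism for all $s,r\in\R$, and likewise for the spaces $\tH^s$.
Decay of order $r$ in space thus corresponds to smoothness of order $r$ in $\al$.
Numerical methods such as those in~\cite{LZ,Zhang} build on this fact.

For unweighted spaces of integer order and for exponential weights, results of this type are classical, see~\cite[Section~2.2]{Kuch}.
Fractional smoothness in $\al$ is related to decay in $L^2$ in~\cite[Appendix~A]{MPPT}.
The only proof of the full statement that we know of is the one in~\cite{Lech}.
It derives the $L^2$-isometry from the Fourier transform, establishes commutation formulas for derivatives in space and in $\al$, and deduces two-sided estimates for integer indices.
It then interpolates in both indices and applies one duality argument in $r$ and another in $s$.

We replace these steps by two observations.
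First, a Fourier series in $\al$ is quasiperiodic exactly if its coefficients are the lattice translates of a single function.
This gives injectivity, surjectivity and the inversion formula.
Second, both norm estimates follow by applying Parseval's identity to one pair of smooth multipliers.
Interpolation and duality enter the proof only through the definition of the unweighted spaces $\HH^s$ and $\tH^s$.

The norm estimate is a weighted localization principle.
Such principles are well known in $\R^n$, see~\cite[Section~2.4.7]{Trie2}.
The idea of proving them by modulating the pieces of a partition of unity and averaging over the phase is not ours either.
Arsu uses it for unweighted Sobolev spaces on $\R^n$ in~\cite[Lemma~2.3]{Arsu} and attributes it to Coifman and Meyer~\cite{CM}.
We put the weight into the multipliers, dispense with the Fourier transform in space so that the argument works on domains, and observe that the theorem above follows at once.

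Sections~\ref{se:series} and~\ref{se:spaces} introduce the transform and the spaces, and Section~\ref{se:main} contains the proof.
The target space is described in several ways in~\cite{Lech}, and Section~\ref{se:norms} compares these descriptions with the one we use.
Section~\ref{se:surf} treats the plane and periodic surfaces, and Section~\ref{se:scatt} derives the reduction of scattering problems.

\textit{Notation:}
A point of $\R^3$ is written as $x=(\tx,x_3)$, and functions of $\tx\in\R^2$ are also regarded as functions of $x$.
We put $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\varrho(x)=\langle\tx\rangle$.
Dual spaces consist of antilinear functionals.
The relation $A\simeq B$ means $C^{-1}A\le B\le CA$ for some constant $C>0$.
Statements of~\cite{Lech} are numbered as in its arXiv version.

\section{The Bloch Transform as a Fourier Series}\label{se:series}
Let $\Lambda\in\R^{2\times2}$ be invertible, and put $\Lambda^\ast=2\pi\Lambda^{-\top}$, $\W=\Lambda(-\frac12,\frac12]^2$ and $\Wast=\Lambda^\ast(-\frac12,\frac12]^2$.
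Let $\Omega_H\subset\R^3$ be the Lipschitz domain between a $\Lambda$-periodic surface $\Gamma$ and a plane $\{x_3=H\}$ above it.
Its cell is $\cell=\{x\in\Omega_H:\tx\in\W\}$.
For $j\in\Z^2$ we set
\[
  \tau_ju(x)=u(\tx+\Lambda j,x_3),
  \qquad
  e_j(\al)=\frac{|\det\Lambda|^{1/2}}{2\pi}\,e^{-\ii\al\cdot\Lambda j}.
\]
The $e_j$ form an orthonormal basis of $L^2(\Wast)$.
Hence Parseval's identity
\begin{equation}\label{eq:parseval}
  \int_\Wast\Big\|\sum_j e_j(\al)f_j\Big\|^2\dd\al=\sum_j\|f_j\|^2
\end{equation}
holds for square summable $f_j$ in any Hilbert space.
The Bloch transform of a smooth function with bounded support is
\begin{equation}\label{eq:J}
  \J u(\al,\cdot)=\sum_{j\in\Z^2}e_j(\al)\,\tau_ju .
\end{equation}

To include spaces of negative order, let $\T$ be either $C_0^\infty(\Omega_H)$ or the space $C_0^\infty(\overline{\Omega_H})$ of restrictions of functions in $C_0^\infty(\R^3)$.
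We call antilinear functionals on $\T$ \emph{generalized functions}.
The translations $\tau_j$ and multiplication by smooth functions of $\tx$ act on them by transposition.
For now, a series $w=\sum_je_jw_j$ of generalized functions merely stands for its sequence of coefficients.
In this sense~\eqref{eq:J} defines $\J u$ for every generalized function $u$.
A series is \emph{quasiperiodic} if $\tau_\ell w=e^{\ii\al\cdot\Lambda\ell}w$ for all $\ell\in\Z^2$.

\begin{lemma}\label{th:alg}
A series $w=\sum_je_jw_j$ is quasiperiodic if and only if $w=\J w_0$.
\end{lemma}
\begin{proof}
Since $e^{\ii\al\cdot\Lambda\ell}e_j=e_{j-\ell}$, quasiperiodicity means that $\tau_\ell w_j=w_{j+\ell}$ for all $j$ and $\ell$.
This holds if and only if $w_j=\tau_jw_0$ for all $j$.
\end{proof}

\section{Function Spaces on Periodic Strips}\label{se:spaces}
As in~\cite{Lech}, we start from the usual spaces $\HH^m(\Omega_H)$, $m\in\N_0$, and take three steps.
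Complex interpolation defines $\HH^s(\Omega_H)$ for non-integer $s>0$.
For $s\ge0$, the closure of $C_0^\infty(\Omega_H)$ in $\HH^s(\Omega_H)$ is $\tH^s(\Omega_H)$.
Finally, $\tH^{-s}(\Omega_H)$ and $\HH^{-s}(\Omega_H)$ are the $L^2$-duals of $\HH^s(\Omega_H)$ and $\tH^s(\Omega_H)$, respectively.

From now on $X$ is any one of the Hilbert spaces $\HH^s(\Omega_H)$ and $\tH^s(\Omega_H)$, $s\in\R$.
The elements of $C_0^\infty(\overline{\Omega_H})$ that lie in $X$ are dense in $X$, see~\cite[Chapter~3]{McL}.
We take $\T=C_0^\infty(\overline{\Omega_H})$ if $X=\tH^s(\Omega_H)$ with $s<0$, and $\T=C_0^\infty(\Omega_H)$ otherwise.
Then $X$ consists of generalized functions, and convergence in $X$ implies convergence on each test function.
For an integer $N\ge|s|$ we have
\begin{equation}\label{eq:mult}
  \|\tau_ju\|_X=\|u\|_X,
  \qquad
  \|\mu u\|_X\le C\|\mu\|_{C^N(\R^2)}\|u\|_X
  \qquad\text{for } u\in X,\ \mu\in C_0^\infty(\R^2).
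\end{equation}
On $\HH^m(\Omega_H)$, $m\le N$, this follows from a change of variables and the product rule.
The bounds survive the three steps, because both operators preserve $C_0^\infty(\Omega_H)$ and their adjoints $\tau_{-j}$ and $\overline\mu$ are of the same kind.

The weighted space $X_r$, that is, $\HH^s_r(\Omega_H)$ or $\tH^s_r(\Omega_H)$, is
\[
  X_r=\{u:\varrho^ru\in X\},\qquad \|u\|_{X_r}=\|\varrho^ru\|_X,\qquad r\in\R .
\]
(In~\cite{Lech} the three steps are taken at fixed weight, with duality in $L^2_r$. The result is the same, since multiplication by $\varrho^r$ carries that construction isometrically to the unweighted one.)

For the target space we fix a real $\chi\in C_0^\infty(\R^2)$ such that
\[
  \chi>0\ \text{ on }\overline{\W},
  \qquad
  \sum_{j\in\Z^2}\chi_j^2=1,
  \qquad\text{where }\chi_j=\tau_{-j}\chi .
\]
One may take $\chi=\psi/(\sum_j\tau_j\psi^2)^{1/2}$ for any real $\psi\in C_0^\infty(\R^2)$ that is positive on $\overline{\W}$.
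Let $X_\al$ denote the $\al$-quasiperiodic counterpart $\HH^s_\al(\cell)$ or $\tH^s_\al(\cell)$ of $X$.
In~\cite[Remark~3(b)]{Lech}, the squared norm of a quasiperiodic series is $\sum_j\langle j\rangle^{2r}\|w_j\|_{X_\al}^2$.
The coefficients $w_j$ are not themselves quasiperiodic, so this formula requires an expression for the norm of $X_\al$ that makes sense without quasiperiodicity.
We use $\|\chi\,\cdot\,\|_X$, which is an equivalent norm on $X_\al$ for every $s$, see Lemmas~\ref{th:fibre} and~\ref{th:norms}.
Thus $\HH^r_\0(\Wast;X_\al)$ is the space of quasiperiodic series $w$ with $\chi w_j\in X$ for all $j$ and
\begin{equation}\label{eq:target}
  \|w\|^2_{\HH^r_\0(\Wast;X_\al)}=\sum_{j\in\Z^2}\langle j\rangle^{2r}\|\chi w_j\|_X^2<\infty .
\end{equation}
In other words, $\chi w$ lies in the ordinary Sobolev space $\HH^r_\0(\Wast;X)$ of $\Lambda^\ast$-periodic distributions with values in $X$.
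So does $\chi_\ell w=e^{\ii\al\cdot\Lambda\ell}\tau_{-\ell}(\chi w)$ for each $\ell$.
Applied to any element of $\T$, the series $w$ therefore converges as a periodic distribution in $\al$.

\section{Properties of the Bloch Transform on Periodic Strips}\label{se:main}
All the analysis is contained in the following lemma.

\begin{lemma}\label{th:loc}
Let $r\in\R$.
A generalized function $u$ belongs to $X_r$ if and only if all $\chi_ju$ belong to $X$ and $\sum_j\langle j\rangle^{2r}\|\chi_ju\|_X^2$ is finite.
This sum is equivalent to $\|u\|_{X_r}^2$.
\end{lemma}
\begin{proof}
For a finite set $F\subset\Z^2$, consider the two functions
\[
  p_\al=\sum_{j\in F}e_j(\al)\,\frac{\langle j\rangle^r}{\varrho^r}\,\chi_j ,
  \qquad
  q_\al=\sum_{j\in F}\overline{e_j(\al)}\,\frac{\varrho^r}{\langle j\rangle^r}\,\chi_j .
\]
We have $|\partial^\gamma\varrho^{\pm r}|\le C_\gamma\varrho^{\pm r}$ for every multi-index $\gamma$, and $\varrho\simeq\langle j\rangle$ on the support of $\chi_j$.
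These supports have bounded overlap.
Hence $p_\al$ and $q_\al$ are bounded in $C^N(\R^2)$, and by~\eqref{eq:mult} as multipliers on $X$, uniformly in $\al$ and $F$.

If $u\in X_r$, then $\chi_ju=(\chi_j\varrho^{-r})\varrho^ru\in X$.
In both directions we may thus assume that all $\chi_ju$ lie in $X$.
Since $p_\al\varrho^ru=\sum_{j\in F}e_j(\al)\langle j\rangle^r\chi_ju$, identity~\eqref{eq:parseval} gives
\begin{equation}\label{eq:first}
  \sum_{j\in F}\langle j\rangle^{2r}\|\chi_ju\|_X^2=\int_\Wast\|p_\al\varrho^ru\|_X^2\dd\al .
\end{equation}
For $u\in X_r$, the right-hand side is at most $C\|u\|_{X_r}^2$ for every $F$.
This proves one direction.

For the other one, orthonormality of the $e_j$ gives $\int_\Wast q_\al p_\al\dd\al=\sum_{j\in F}\chi_j^2$.
By the bound for $q_\al$, the Cauchy-Schwarz inequality and~\eqref{eq:first},
\begin{equation}\label{eq:second}
  \Big\|\sum_{j\in F}\chi_j^2\varrho^ru\Big\|_X^2
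  =\Big\|\int_\Wast q_\al\,(p_\al\varrho^ru)\dd\al\Big\|_X^2
  \le C\sum_{j\in F}\langle j\rangle^{2r}\|\chi_ju\|_X^2 .
\end{equation}
If the sum on the right is finite when taken over $\Z^2$, then $\sum_j\chi_j^2\varrho^ru$ converges in $X$ by Cauchy's criterion.
Its limit is $\varrho^ru$, because $\sum_j\chi_j^2=1$ and test functions have bounded support.
Thus $u\in X_r$, and letting $F$ exhaust $\Z^2$ in~\eqref{eq:second} yields the remaining estimate.
\end{proof}

\begin{theorem}\label{th:main}
For all $s,r\in\R$, the Bloch transform of smooth functions with bounded support extends uniquely to isomorphisms
\[
  \HH^s_r(\Omega_H)\to\HH^r_\0\big(\Wast;\HH^s_\al(\cell)\big)
  \quad\text{and}\quad
  \tH^s_r(\Omega_H)\to\HH^r_\0\big(\Wast;\tH^s_\al(\cell)\big).
\]
It is unitary from $L^2(\Omega_H)$ onto $L^2(\Wast;L^2(\cell))$, and its inverse is given by
\begin{equation}\label{eq:inv}
  (\J^{-1}w)(\tx+\Lambda j,x_3)=\frac{|\det\Lambda|^{1/2}}{2\pi}\int_\Wast w(\al,x)\,e^{\ii\al\cdot\Lambda j}\dd\al,
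  \qquad j\in\Z^2 .
\end{equation}
For $r<0$ the integral is the pairing of a periodic distribution with a smooth function, and for $s<0$ the equality is one of generalized functions.
\end{theorem}
\begin{proof}
By Lemma~\ref{th:alg}, $\J$ is a bijection from the generalized functions onto the quasiperiodic series, and $\tau_j\J^{-1}w=w_j$.
Since $\chi\tau_ju=\tau_j(\chi_ju)$ and $\tau_j$ is unitary on $X$,
\[
  \|\J u\|^2_{\HH^r_\0(\Wast;X_\al)}
  =\sum_j\langle j\rangle^{2r}\|\chi\tau_ju\|_X^2
  =\sum_j\langle j\rangle^{2r}\|\chi_ju\|_X^2 .
\]
By Lemma~\ref{th:loc}, this expression is defined and finite exactly for $u\in X_r$, and it is equivalent to $\|u\|_{X_r}^2$.
So $\J$ is an isomorphism from $X_r$ onto $\HH^r_\0(\Wast;X_\al)$.
The extension is unique by density.
The right-hand side of~\eqref{eq:inv} is the Fourier coefficient $w_j$, which proves that formula.

Finally, $u\mapsto(\tau_ju|_\cell)_j$ is unitary from $L^2(\Omega_H)$ onto $\ell^2(\Z^2;L^2(\cell))$, because the translates of the cell tile the strip.
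Summing the Fourier series maps the latter space unitarily onto $L^2(\Wast;L^2(\cell))$.
The composition of these two maps is $\J$.
\end{proof}

\begin{remark}\label{rem:general}
(a) The identity $(\J u,\J v)=(u,v)$ of $L^2$-products extends by continuity to $u\in X_r$ and $v\in(X')_{-r}$.
In this sense the adjoint of $\J$ equals its inverse for all indices.

(b) Neither the dimension nor the shape of the domain plays a role, apart from the density of smooth functions.
The orders $s\in\frac12+\N_0$ need no separate treatment either, although the closure $\tH^s$ then differs from the space obtained by interpolating the $\tH^m$, see~\cite[Chapter~1, Theorem~11.7]{LM}.
\end{remark}

\section{Equivalent Norms for Quasiperiodic Families}\label{se:norms}
We now check that~\eqref{eq:target} agrees with the other descriptions of the target space, which are used interchangeably in~\cite{Lech}.
Nothing in this section was used in Section~\ref{se:main}.

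For $m\in\N_0$, the space $\HH^m_\al(\cell)$ consists of the $\al$-quasiperiodic functions on $\Omega_H$ whose weak derivatives up to order $m$ are square integrable over the cell.
It carries the norm of $\HH^m(\cell)$.
The other spaces $X_\al$ arise by interpolation, by closure of the smooth functions that vanish near $\partial\Omega_H$, and by duality in $L^2(\cell)$.
With $\Pi_\al=\sum_je^{-\ii\al\cdot\Lambda j}\tau_j$, cutting the strip into cells shows that
\begin{equation}\label{eq:unfold}
  (v,\varphi)_{L^2(\Omega_H)}=(v,\Pi_\al\varphi)_{L^2(\cell)}
\end{equation}
for $v\in\HH^0_\al(\cell)$ and $\varphi\in L^2(\Omega_H)$ with bounded support.
For $s<0$, the right-hand side defines the action of $v\in X_\al$ on $\varphi\in\T$.

\begin{lemma}\label{th:fibre}
An $\al$-quasiperiodic generalized function $v$ belongs to $X_\al$ if and only if $\chi v\in X$.
Moreover, $\|v\|_{X_\al}\simeq\|\chi v\|_X$ uniformly in $\al$.
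\end{lemma}
\begin{proof}
Put $P_\al f=\Pi_\al(\chi f)$.
Only a fixed finite number of terms of this sum are non-zero on the cell.
By the product rule, $v\mapsto\chi v$ and $P_\al$ are therefore bounded between $\HH^m_\al(\cell)$ and $\HH^m(\Omega_H)$, uniformly in $\al$.
They preserve smoothness and vanishing near $\partial\Omega_H$, and they are adjoint to each other by~\eqref{eq:unfold}.
As in~\eqref{eq:mult}, they are hence uniformly bounded between $X_\al$ and $X$.
The claim follows, since $P_\al(\chi v)=\sum_j\chi_{-j}^2v=v$ for quasiperiodic $v$.
\end{proof}

The identity $w=P_\al(\chi w)$ also holds for quasiperiodic series.
For $r\ge0$, an element of $\HH^r_\0(\Wast;X_\al)$ is thus a periodic function of $\al$ with values $w(\al)\in X_\al$.
For $r=0$, the expression~\eqref{eq:target} is equivalent to $\int_\Wast\|w(\al)\|^2_{X_\al}\dd\al$.
Parts (a) and (b) of the next lemma recover the norms that appear in the proofs of Theorems~8 and~4 of~\cite{Lech}, respectively.
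We write $X_{\mathrm{per}}$ for $X_\al$ at $\al=\0$.

\begin{lemma}\label{th:norms}
(a) For $s=m\in\N_0$, the expression~\eqref{eq:target} is equivalent to $\sum_j\langle j\rangle^{2r}\|w_j\|^2_{\HH^m(\cell)}$.
If also $r\in\N_0$, it is equivalent to $\sum_{|\gamma|\le r}\int_\Wast\|\partial_\al^\gamma w\|^2_{\HH^m(\cell)}\dd\al$.

(b) Let $s\in\R$ and $r\in\N_0$.
A $\Lambda^\ast$-periodic family $w(\al)\in X_\al$ belongs to $\HH^r_\0(\Wast;X_\al)$ if and only if $w^\flat=e^{-\ii\al\cdot\tx}w$ belongs to $\HH^r_{\mathrm{loc}}(\R^2;X_{\mathrm{per}})$.
The expression~\eqref{eq:target} is equivalent to $\sum_{|\gamma|\le r}\int_\Wast\|\partial_\al^\gamma w^\flat\|^2_{X_{\mathrm{per}}}\dd\al$.

(c) The spaces $\HH^r_\0(\Wast;X_\al)$, $r\in\R$, form a complex interpolation scale.
Those with indices $r$ and $-r$ are dual to each other for the inner product that~\eqref{eq:target} defines at index zero.
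\end{lemma}
\begin{proof}
(a) The function $\chi$ is positive on $\overline{\W}$ and its support meets finitely many cells.
As $\tau_\ell w_j=w_{j+\ell}$, there is a fixed $K$ such that
\[
  C^{-1}\|w_j\|^2_{\HH^m(\cell)}\le\|\chi w_j\|_X^2\le C\sum_{|\ell|\le K}\|w_{j+\ell}\|^2_{\HH^m(\cell)} .
\]
Multiply by $\langle j\rangle^{2r}\simeq\langle j+\ell\rangle^{2r}$ and sum over $j$.
The second claim follows from~\eqref{eq:parseval}.

(b) We have $\chi w=e^{\ii\al\cdot\tx}\chi w^\flat$ and $w^\flat=P_\0(e^{-\ii\al\cdot\tx}\chi w)$.
In both formulas the exponential may be cut off outside the support of $\chi$.
By~\eqref{eq:mult} and the preceding proof, $\chi w$ and $w^\flat$ thus arise from each other through bounded operators between $X$ and $X_{\mathrm{per}}$ that depend smoothly on $\al$.
The product rule in $\al$ gives the claim.

(c) Both statements hold for the weighted sequence spaces $Y^r=\HH^r_\0(\Wast;X)$.
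The operator $Q(\al)=\chi P_\al$ is a projection in $X$ and a trigonometric polynomial in $\al$.
For $f\in Y^r$ the series $P_\al f$ is quasiperiodic, so $w\mapsto\chi w$ is an isometry from $\HH^r_\0(\Wast;X_\al)$ onto $QY^r$.

Let $R(\al)$ be the orthogonal projection onto the range of $Q(\al)$.
Then $RQ=Q$ and $QR=R=RQ^\ast$.
As $Q-Q^\ast$ is skew-adjoint, this gives the Kerzman-Stein formula $R=Q(I+Q-Q^\ast)^{-1}$, compare~\cite{KS}.
Hence $R$ is smooth and periodic in $\al$.
It therefore defines a bounded projection of every $Y^r$ onto $QY^r$, which is self-adjoint on $Y^0$.
The ranges of a common bounded projection interpolate like the ambient spaces, see~\cite[Section~1.17.1]{Trie1}, and self-adjointness identifies the dual of $RY^r$ with $RY^{-r}$.
\end{proof}

\section{The Bloch Transform on $\R^2$ and on Periodic Surfaces}\label{se:surf}
Formula~\eqref{eq:J} also defines transforms $\J_{\R^2}$ and $\J_\Gamma$ of functions on $\R^2$ and on $\Gamma$.
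Let $\zeta:\R^2\to\Gamma$ be a bi-Lipschitz parametrization with $\zeta(y+\Lambda j)=\zeta(y)+(\Lambda j,0)$, and put $\Gamma_\Lambda=\zeta(\W)$.
Sobolev spaces on $\Gamma$ are defined by pullback under $\zeta$ for $0\le s\le1$ and by duality for $-1\le s<0$.
We recover Theorems~4 and~6 of~\cite{Lech}.

\begin{corollary}\label{th:surf}
For every $r\in\R$, the following maps are isomorphisms:
\begin{align*}
  \J_{\R^2}&:\ \HH^s_r(\R^2)\to\HH^r_\0\big(\Wast;\HH^s_\al(\W)\big), && s\in\R,\\
  \J_\Gamma&:\ \HH^s_r(\Gamma)\to\HH^r_\0\big(\Wast;\HH^s_\al(\Gamma_\Lambda)\big), && |s|\le1 .
\end{align*}
Both are unitary between the corresponding $L^2$-spaces and are inverted by~\eqref{eq:inv}.
\end{corollary}
\begin{proof}
The spaces $\HH^s(\R^2)$ and $\HH^s_\al(\W)$ also arise from those of integer order by interpolation and duality.
Sections~\ref{se:series} to~\ref{se:norms} hence apply verbatim with $X=\HH^s(\R^2)$ and $\T=C_0^\infty(\R^2)$.
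The spaces on $\Gamma$ are identified with those on $\R^2$ by the pullback or, for $s<0$, by the inverse of its adjoint.
Both maps commute with all $\tau_j$, and hence with the transform.
Unitarity follows as before from the tiling of $\Gamma$ by translates of $\Gamma_\Lambda$.
\end{proof}

\section{Reduction of Surface Scattering Problems}\label{se:scatt}
We close by deducing the equivalences in Theorems~9 and~18 of~\cite{Lech}.
The solvability of the scattering problems is a separate question that we do not address.

Let $k>0$, let $\theta\in L^\infty(\Gamma)$ be periodic, and let $\beta(\xi)=\sqrt{k^2-|\xi|^2}$ have non-negative real and imaginary parts.
Writing $\widehat u$ for the unitary Fourier transform of $u(\cdot,H)$, we set
\[
  a(u,v)=\int_{\Omega_H}\big(\nabla u\cdot\nabla\overline v-k^2u\overline v\big)\dd x
  +\int_\Gamma\theta u\overline v\dd S
  -\ii\int_{\R^2}\beta\,\widehat u\,\overline{\widehat v}\dd\xi .
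\]
The Fourier multiplier $\beta$ is bounded from $\HH^{1/2}_t(\R^2)$ into $\HH^{-1/2}_t(\R^2)$ for $|t|<1$, see~\cite{CE}.
For such $t$, the form $a$ is hence bounded on $\HH^1_t(\Omega_H)\times\HH^1_{-t}(\Omega_H)$.

Suppose that the surface and the impedance are perturbed within one cell.
A change of variables restores the periodic domain and adds to $a$ a bounded sesquilinear form $b$ on $\HH^1(\cell)$, which vanishes in the unperturbed case.
Given $f\in\HH^{-1/2}_r(\Gamma)$ with $r>-1$, the scattering problem is then to find $u\in\HH^1_r(\Omega_H)$ such that
\begin{equation}\label{eq:scatt}
  a(u,v)+b(u,v)=\langle f,v\rangle_\Gamma
  \qquad\text{for all $v\in\HH^1(\Omega_H)$ with bounded support.}
\end{equation}
On $\HH^1_\al(\cell)$ we define the uniformly bounded forms
\[
  a_\al(w,z)=\int_\cell\big(\nabla w\cdot\nabla\overline z-k^2w\overline z\big)\dd x
  +\int_{\Gamma_\Lambda}\theta w\overline z\dd S
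  -\ii\sum_{\ell\in\Z^2}\beta(\al+\Lambda^\ast\ell)\,c_\ell(w)\overline{c_\ell(z)},
\]
where $c_\ell(w)=|\det\Lambda|^{-1/2}\int_{\W}w(\tx,H)e^{-\ii(\al+\Lambda^\ast\ell)\cdot\tx}\dd\tx$.

\begin{corollary}
Let $r>-1$ and $t=\min\{r,0\}$.
A function $u\in\HH^1_r(\Omega_H)$ solves~\eqref{eq:scatt} if and only if $w=\J u\in\HH^r_\0(\Wast;\HH^1_\al(\cell))$ satisfies
\[
  \int_\Wast a_\al(w,z)\dd\al+b(\J^{-1}w,\J^{-1}z)=\int_\Wast\langle\J_\Gamma f,z\rangle_{\Gamma_\Lambda}\dd\al
\]
for all $z\in\HH^{-t}_\0(\Wast;\HH^1_\al(\cell))$.
For $t<0$, the integrals denote continuous extensions from transforms of functions with bounded support.
\end{corollary}
\begin{proof}
Let first $u,v\in C_0^\infty(\overline{\Omega_H})$, and let $f\in L^2(\Gamma)$ have bounded support.
By~\eqref{eq:J}, the transform commutes with gradients, traces and multiplication by $\theta$, and $c_\ell(\J u(\al,\cdot))=\widehat u(\al+\Lambda^\ast\ell)$.
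Since $\J$ and $\J_\Gamma$ are unitary and the sets $\Wast+\Lambda^\ast\ell$ tile $\R^2$, we obtain
\[
  a(u,v)=\int_\Wast a_\al(\J u,\J v)\dd\al,
  \qquad
  \langle f,v\rangle_\Gamma=\int_\Wast\langle\J_\Gamma f,\J v\rangle_{\Gamma_\Lambda}\dd\al .
\]
By Theorem~\ref{th:main}, Corollary~\ref{th:surf} and density, these identities extend to $u\in\HH^1_t(\Omega_H)$, $v\in\HH^1_{-t}(\Omega_H)$ and $f\in\HH^{-1/2}_t(\Gamma)$.
Density also allows all $v\in\HH^1_{-t}(\Omega_H)$ in~\eqref{eq:scatt}.
By Theorem~\ref{th:main}, $z=\J v$ then ranges over the whole test space.
\end{proof}

\end{document}
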